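\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\newcommand{\NFU}{\mathrm{NFU}}
\newcommand{\Mac}{\mathrm{Mac}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ax}{\mathrm{AxCount}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\noAC}{^{-\mathrm{AC}}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{The exact strength of the weak axioms of counting in $\NFU$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
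We determine the exact strength of Forster's two weakenings of the Axiom of Counting over $\NFU$ with Infinity and Choice. The theory $\NFU+\Ax_\geq$ is equiconsistent with Mac Lane set theory plus full induction on $\omega$. The theory $\NFU+\Ax_\leq$ is equiconsistent with Mac Lane set theory plus the scheme `$V_\alpha$ exists' for $\alpha<\varepsilon_0$. In each case the two theories prove the same sentences of higher-order arithmetic, and the consistency strength is unchanged if Choice is dropped. This answers two questions of McKenzie. We also show that an automorphism of a model of $\mathrm{ZFC}$ that moves no natural number down can move an ordinal below $\varepsilon_0$ down, and that $\varepsilon_0$ is optimal.
\end{abstract}

\section{Introduction}

Jensen \cite{jen69} showed that Quine's `New Foundations' ($\mathrm{NF}$) can be modelled in a weak fragment of $\mathrm{ZFC}$ once urelements are admitted. We write $\NFU$ for Jensen's theory together with the Axioms of Infinity and Choice. It is equiconsistent with Mac Lane set theory ($\Mac$) \cite{jen69, mat01}, and work of Holmes and Solovay has matched several of its natural extensions with orthodox set theories in the same way (see \cite{hol01}).

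In $\NFU$ a set of size $n$ has a set of singletons of size $T(n)$, and these sizes can differ even when $n$ is finite. Rosser's Axiom of Counting \cite{ros53} and its two weakenings due to Forster \cite{for77} are:
\[
\begin{array}{ll}
(\Ax) & (\forall n\in\mathbb{N})\ n=T(n),\\
(\Ax_\leq) & (\forall n\in\mathbb{N})\ n\leq T(n),\\
(\Ax_\geq) & (\forall n\in\mathbb{N})\ n\geq T(n).
\end{array}
\]
McKenzie \cite{mck15} proved that $\NFU+\Ax\vdash\Con(\NFU+\Ax_\leq)$ and that $\NFU+\Ax_\leq\vdash\Con(\NFU+\Ax_\geq)$. In \cite{mck17} he showed that $\NFU+\Ax_\geq$, even without Choice, proves $\Con(\NFU)$. He reports there that Solovay and Holmes have computed the strength of $\NFU+\Ax$ in unpublished work. When Infinity is replaced by its negation, $\Ax_\geq$ yields a theory that Enayat \cite{ena06} showed to be equiconsistent with Peano Arithmetic. These results leave open the following questions from Sections 6 and 7 of \cite{mck15}.

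\begin{question}\label{Q:main}
Which subsystems of $\mathrm{ZFC}$ have exactly the strength of $\NFU+\Ax_\geq$ and of $\NFU+\Ax_\leq$?
\end{question}

We answer both. Let $\Ind$ be the scheme of induction on $\omega$ for all formulae of set theory.

\begin{theorem}\label{Th:main}
In each row below the two theories prove the same sentences of higher-order arithmetic, and they are equiconsistent provably in primitive recursive arithmetic ($\mathrm{PRA}$).
\[
\begin{array}{lll}
\textrm{(I)} & \NFU+\Ax_\geq\quad & \Mac+\Ind\\
\textrm{(II)} & \NFU+\Ax_\leq & \Mac+\{V_\alpha\textrm{ exists}\mid \alpha<\varepsilon_0\}\\
\textrm{(III)} & \NFU+\Ax & \Mac+\{V_{\beth_k}\textrm{ exists}\mid k=0,1,2,\ldots\}
\end{array}
\]
Deleting the Axiom of Choice from $\NFU$ changes neither the consistency strength nor the first-order arithmetical consequences of the theories on the left.
\end{theorem}

Row (III) is included because it needs only a few extra lines. In view of the work of Solovay and Holmes we claim no priority for that equiconsistency. Writing $U<U'$ for $U'\vdash\Con(U)$, we obtain
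\[
\NFU<\NFU+\Ax_\geq<\mathrm{Z}<\NFU+\Ax_\leq<\mathrm{KP}^{\cP}<\NFU+\Ax .
\]
The first, third and fifth inequalities are in \cite{mck17}, \cite{hin75} and \cite{mck15}. The second and fourth are new.

The appearance of $\varepsilon_0$ is explained by a result about automorphisms. Holmes asked whether an automorphism of a model of $\mathrm{ZFC}$ can move a countable ordinal down without moving any natural number down. McKenzie \cite{mck15} showed that this can happen below $\omega_1^{\mathrm{ck}}$. We show that it can happen below $\varepsilon_0$, but not below any tower of $\omega$'s of standard height. Theorem \ref{Th:threshold} gives the exact threshold when $\omega$ is replaced by any infinite ordinal.

The constructions in \cite{mck15}, which build on those of K\"orner \cite{kor94}, start from $\omega$-models. That assumption is too strong for an equiconsistency. In Section \ref{Sec:Ind} we replace it by the scheme $\Ind$, and in Section \ref{Sec:Eps} we replace ill-founded $\omega$-models by a partition lemma for ordinals. Sections \ref{Sec:Background}--\ref{Sec:Eps} make no reference to $\NFU$. Section \ref{Sec:NFU} describes the passage between $\NFU$ and well-founded set theory. Sections \ref{Sec:GEQ} and \ref{Sec:LEQ} prove the conservation results, and Section \ref{Sec:Choice} removes Choice and completes the proof of Theorem \ref{Th:main}.

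\section{Background}\label{Sec:Background}

The language of set theory is $\cL$. The letters $k$, $r$ and $s$ always denote standard natural numbers. We use the following theories.
\begin{itemize}
\item $\mathrm{B}_0$ consists of extensionality, empty set, pairing, union, infinity (in the form `$\omega$ exists'), foundation and $\Delta_0$-separation.
\item $\Mac$ is $\mathrm{B}_0$ plus powerset, transitive containment and $\mathrm{AC}$ (every set can be well-ordered).
\item $\mathrm{Z}$ is $\mathrm{B}_0$ plus powerset and full separation.
\item $\mathrm{KP}^{\cP}$ is power Kripke--Platek set theory with infinity, as in \cite{mat01}.
\end{itemize}
A superscript $-\mathrm{AC}$ indicates that $\mathrm{AC}$ has been deleted. A formula is $\Delta_0^{\cP}$ if each of its quantifiers is bounded by $\in$ or by $\subseteq$. A class is \emph{supertransitive} if it is transitive and contains all subsets of its members. The $\Delta_0^{\cP}$-formulae are absolute for such classes.

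Since $\Mac$ does not prove that $V_\omega$ exists, we start the cumulative hierarchy at $\omega$.

\begin{definition}
Let $a$ be a point of a well-ordering $W$. A \emph{hierarchy up to $a$} is a function $g$ on $\{b\mid b\leq_W a\}$ such that for all $b\leq_W a$ and all $x$,
\[
x\in g(b)\iff x\in\omega\ \lor\ (\exists b'<_W b)\ x\subseteq g(b').
\]
There is at most one such $g$. If there is one, we say that $R^W_a$ exists and put $R^W_a=g(a)$. For ordinals with their usual order we write $R_\alpha$.
\end{definition}

So $R_0=\omega$ and $R_{\alpha+1}=\cP(R_\alpha)$. We have $V_\alpha\subseteq R_\alpha\subseteq V_{\omega+\alpha}$, and $\Mac\noAC$ can carry out recursions whose values are bounded by a set. Hence for $\alpha\geq\omega^2$, $R_\alpha$ exists if and only if $V_\alpha$ does, and then they are equal.

\begin{definition}
If $W$ is a well-ordering then $\omega^W$ is the set of finite non-increasing sequences from $W$, ordered lexicographically, with a sequence preceding its proper extensions. If $\beta$ is an ordinal then $\omega^\beta$ also denotes the ordinal isomorphic to this well-ordering, when there is one. For an infinite ordinal $\delta$ let
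\[
e_0(\delta)=\delta+1,\qquad e_{k+1}(\delta)=\omega^{e_k(\delta)}.
\]
Let $\kappa_k$ be the least ordinal that does not inject into $R_k$, when there is one.
\end{definition}

The sequence $\langle\xi_1,\ldots,\xi_m\rangle$ corresponds to the Cantor normal form $\omega^{\xi_1}+\cdots+\omega^{\xi_m}$. The ordinals $e_k(\omega)$ increase to $\varepsilon_0$, and $\mathrm{AC}$ gives $\beth_k<\kappa_k\leq\beth_{k+1}$. The theories on the right in Theorem \ref{Th:main} can therefore be axiomatised as follows. Each new axiom includes the assertion that the ordinal it mentions exists.

\begin{definition}
\begin{itemize}
\item[(i)] $\rS_\geq$ is $\Mac+\Ind$.
\item[(ii)] $\rS_\leq$ is $\Mac$ plus, for each $k$, the axiom `$R_{e_k(\omega)}$ exists'.
\item[(iii)] $\rS_=$ is $\Mac$ plus, for each $k$, the axiom `$R_{\kappa_k}$ exists'.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{sentence of higher-order arithmetic} is a sentence of the form `$\langle R_k,\in\rangle\models\phi$', where $\phi$ is an $\cL$-sentence.
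\end{definition}

Such sentences are absolute for supertransitive models of $\Mac\noAC$. The next lemma supplies these models.

\begin{lemma}\label{Th:limit}
The following is provable in $\mathrm{B}_0$. Let $a$ be a limit point of a well-ordering $W$, and suppose that $A=R^W_a$ exists. Then $A$ is supertransitive and satisfies each axiom of $\Mac\noAC+\Ind$. It satisfies $\mathrm{AC}$ if $\mathrm{AC}$ holds. If $W$ is an ordinal or belongs to some $R_k$, then for every $b<_W a$, $A$ satisfies `the predecessors of $b$ are isomorphic to an ordinal $\beta$, and $R_\beta$ exists'.
\end{lemma}

\begin{proof}
By induction along $W$ the levels $R^W_b$ are transitive and increasing. Every member of $A$ is a subset of a level below $a$, and $a$ is a limit. So $A$ is supertransitive, is closed under pairs, unions and powersets, and satisfies transitive containment. Formulae relativised to $A$ are $\Delta_0$, which gives separation and $\Ind$. A well-ordering of $x\in A$ is a subset of $x\times x\in A$, and so lies in $A$. The last assertion follows by induction on $b$. The ordinal $\beta$ is obtained by separation from $R^W_b$, and the isomorphism and the re-indexed hierarchy are obtained by separation from a level finitely many steps higher.
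\end{proof}

For a language $\cL'$ we write $\cL'^*$ for its Skolemisation and $\mathbf{Sk}(\cL')$ for the set of Skolem axioms. Every substructure of a model of $\mathbf{Sk}(\cL')$ is elementary. We use two standard results. First, $\mathrm{ACA}_0$ proves the infinite Ramsey theorem for each fixed exponent and number of colours \cite[\S III.7]{sim09}. Second, countable recursively saturated structures in a finite language are resplendent \cite{bs76}: a sentence in a larger language that is consistent with the complete theory of such a structure holds in some expansion of it.

\section{Automorphisms from models of full induction}\label{Sec:Ind}

All our automorphisms come from the following variant of the Ehrenfeucht--Mostowski construction \cite{ehr56}. It asks only for invariance under a shift, rather than for order indiscernibility. Given $a_0,\ldots,a_r$, we write
\[
\bar a=(a_0,\ldots,a_{r-1}),\qquad \bar a^+=(a_1,\ldots,a_r).
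\]

\begin{lemma}\label{Th:shift}
Let $U$ be a theory in a countable language $\cL'$, and let $\theta(x,y)$ and $\psi(x,y)$ be $\cL'$-formulae. Suppose that whenever $r\geq1$, $\Delta\subseteq U\cup\mathbf{Sk}(\cL')$ is finite, and $\Phi$ and $\Lambda$ are finite sets of $\cL'^*$-formulae and $\cL'^*$-terms in the variables $x_1,\ldots,x_r$, some model of $\Delta$ has elements $a_0,\ldots,a_r$ satisfying
\begin{itemize}
\item[(i)] $\theta(a_i,a_{i+1})$ for all $i<r$,
\item[(ii)] $\phi(\bar a)\iff\phi(\bar a^+)$ for all $\phi\in\Phi$,
\item[(iii)] $\psi(t(\bar a),t(\bar a^+))$ for all $t\in\Lambda$.
\end{itemize}
Then there are $\cN\models U$, an automorphism $j$ of $\cN$ and $c\in\cN$ such that $\cN\models\theta(c,j(c))$, and $\cN\models\psi(x,j(x))$ for all $x\in\cN$.
\end{lemma}

\begin{proof}
Add constants $c_i$ for $i\in\mathbb{Z}$ to $\cL'^*$. If $e$ is a sentence or a closed term, let $e^+$ be the result of replacing each $c_i$ by $c_{i+1}$. Consider the theory
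\[
U\cup\mathbf{Sk}(\cL')\cup\{\theta(c_0,c_1)\}\cup\{\phi\Leftrightarrow\phi^+\mid\phi\textrm{ a sentence}\}\cup\{\psi(t,t^+)\mid t\textrm{ a closed term}\}.
\]
In a finite subset, the sentences $\phi$ and terms $t$ mention only $c_{-n},\ldots,c_n$ for some $n$. The hypothesis with $r=2n+1$ provides a model of this subset, with $c_{i-n}$ interpreted by $a_i$. So the theory has a model. Let $\cN$ be its elementary substructure consisting of the values of closed terms. The axioms $\phi\Leftrightarrow\phi^+$ show that $j(t)=t^+$ is well defined and preserves all formulae. It is onto because every closed term has the form $t^+$. Take $c=c_0$.
\end{proof}

Conditions (ii) and (iii) will be arranged by comparing finitely many ordinals.

\begin{definition}\label{Df:test}
Let $\delta$ be an infinite ordinal in a Skolemised model of $\Mac$, and let $\Phi$ and $\Lambda$ be as above. The \emph{test functions} are the following $r$-ary functions into $\delta$:
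\begin{itemize}
\item[(i)] the characteristic functions of $\phi$ and of $\neg\phi$, where $\phi$ is in $\Phi$ or is `$t\in\delta$' for some $t\in\Lambda$;
\item[(ii)] for each $t\in\Lambda$, the function equal to $t$ when $t\in\delta$, and to $0$ otherwise.
\end{itemize}
\end{definition}

If $F(\bar a)\leq F(\bar a^+)$ for every test function $F$, then (ii) and (iii) of Lemma \ref{Th:shift} hold for the formula
\[
\psi_\delta(x,y):\qquad x\in\delta\Rightarrow x\leq y.
\]
If $F(\bar a)=F(\bar a^+)$ for every test function $F$, then they hold for $x\in\delta\Rightarrow x=y$.

We need Skolem functions that do not destroy induction. They are provided by a generic enumeration of the universe. The argument that induction survives is the usual one from forcing over models of arithmetic (see \cite{sim74}).

\begin{lemma}\label{Th:generic}
If $\cM\models\Mac+\Ind$ is countable, then there is a function $G$ from the natural numbers of $\cM$ onto $\cM$ such that $\langle\cM,G\rangle$ satisfies induction on $\omega$ for all formulae of its language.
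\end{lemma}

\begin{proof}
A condition is an element $p$ that $\cM$ regards as a function with domain in $\omega$. Define forcing for sentences with parameters, built using $\lor$, $\exists$ and $\neg$, as follows. The condition $p$ forces an atomic $\cL$-sentence if that sentence is true, and forces $G(n,x)$ if $\langle n,x\rangle\in p$. It forces a disjunction or an existential sentence if it forces a disjunct or an instance. It forces $\neg\phi$ if no $q\supseteq p$ forces $\phi$. For each formula, the forcing relation is definable in $\cM$.

Choose a chain $p_0\subseteq p_1\subseteq\cdots$ that meets every dense class of conditions definable with parameters in $\cM$, and let $G$ be its union. By density, $G$ is total and onto. By induction on formulae, a sentence holds in $\langle\cM,G\rangle$ if and only if some $p_i$ forces it.

Fix a formula $\phi(n)$ with parameters and a condition $p$. Either $p$ forces $\neg\phi(n)$ for all $n\in\omega$, or by $\Ind$ there is a least $n$ such that some $q\supseteq p$ forces $\phi(n)$. In the second case $q$ also forces $\neg\phi(m)$ for all $m<n$. So the conditions that force every $\neg\phi(n)$, or that for some $n$ force $\phi(n)$ and every $\neg\phi(m)$ with $m<n$, form a definable dense class. The chain meets this class. Hence the least number principle for $\phi$ holds in $\langle\cM,G\rangle$.
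\end{proof}

\begin{theorem}\label{Th:autInd}
Every consistent $\cL$-theory $U\supseteq\Mac+\Ind$ has a model $\cN$ with an automorphism $j$ such that $j(n)\geq n$ for every natural number $n$ of $\cN$, and $j(c)>c$ for some natural number $c$ of $\cN$.
\end{theorem}

\begin{proof}
Let $\cM\models U$ be countable and let $G$ be as in Lemma \ref{Th:generic}. Interpret each Skolem symbol by choosing the witness that $G$ enumerates first. Every Skolem function is then definable in $\langle\cM,G\rangle$. We apply Lemma \ref{Th:shift} with $\theta(x,y)$ the formula $x\in y\in\omega$ and with $\psi=\psi_\omega$.

Given $r$, $\Phi$ and $\Lambda$, let $F_0,\ldots,F_{s-1}$ be the test functions. We need natural numbers $a_0<\cdots<a_r$ of $\cM$ with $F_i(\bar a)\leq F_i(\bar a^+)$ for all $i<s$. Suppose there are none. Colour each increasing $(r+1)$-tuple by the least $i$ such that $F_i(\bar a)>F_i(\bar a^+)$. The sets of natural numbers definable in $\langle\cM,G\rangle$ form a model of $\mathrm{ACA}_0$. So there is a definable unbounded set $H$ that is homogeneous, say with colour $i$. By the least number principle, some increasing $r$-tuple $\bar a$ from $H$ minimises $F_i$. Choosing $a_r\in H$ above $a_{r-1}$ gives $F_i(\bar a^+)<F_i(\bar a)$, a contradiction.
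\end{proof}

\section{Automorphisms that move an ordinal down}\label{Sec:Eps}

We now determine how soon an automorphism that moves no natural number down can move an ordinal down. The obstruction is the following elementary observation. (Inequalities of this kind for the $T$ operation are studied by Forster in \cite{for06}.)

\begin{lemma}\label{Th:exp}
Let $\cN\models\mathrm{B}_0$, and let $\tau:\cN\longrightarrow\cN$ preserve $\Delta_0$-formulae and move no natural number down. Let $W$ be a well-ordering in $\cN$ with $\tau(W)=W$. If $\tau$ moves no point of $W$ down, then it moves no point of $\omega^W$ down.
\end{lemma}

\begin{proof}
Let $u$ be a non-increasing sequence from $W$ of length $n$. Then $v=\tau(u)$ is a non-increasing sequence from $W$ of length $\tau(n)\geq n$. For $i<n$ we have $i\leq\tau(i)<\tau(n)$, and so
\[
v(i)\geq_W v(\tau(i))=\tau(u(i))\geq_W u(i).
\]
Hence $v$ is lexicographically at least $u$.
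\end{proof}

The next lemma shows that there is no other obstruction. Its role is analogous to that of Gentzen's bound on provable transfinite induction \cite{gen43}. The proof assigns ordinals to Erd\H{o}s--Rado trees, in the tradition of the ordinal analyses of Ramsey's theorem in \cite{ks81} and \cite{bos14}.

\begin{lemma}\label{Th:partition}
Let $r,s\geq1$. The following is provable in $\Mac$. Suppose that $\delta\geq\omega$ and that $\gamma=e_{r+2}(\delta)$ exists. Let $F_0,\ldots,F_{s-1}$ map the decreasing $r$-tuples from $\gamma$ into $\delta$. Then there are $\gamma>a_0>\cdots>a_r$ such that
\[
F_i(\bar a)\leq F_i(\bar a^+)\textrm{ for all }i<s.
\]
\end{lemma}

\begin{proof}
Suppose not. For $a_0>\cdots>a_r$ let $\chi(a_0,\ldots,a_r)$ be the least $i$ with $F_i(\bar a)>F_i(\bar a^+)$. In this proof a \emph{sequence} is a finite strictly decreasing sequence from $\gamma$, and subsequences need not be consecutive. For $p\leq r+1$ let $H_p$ be the set of sequences $u$ such that the value of $\chi$ on a subsequence of $u$ of length $r+1$ depends only on the first $p$ terms of that subsequence. Each $H_p$ is closed under subsequences, and $H_{r+1}$ contains every sequence. Put
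\[
\eta_0=\delta+r,\qquad \eta_{p+1}=\omega^{\eta_p}\cdot s+r.
\]
Since $\eta_0<\omega^{\delta+1}$ and $\eta_{p+1}<\omega^{\eta_p+1}$, we have $\eta_p<e_{p+1}(\delta)$ for $p\leq r+1$. In particular $\eta_{r+1}<\gamma$.

\medskip\noindent\textbf{Claim.} For each $p\leq r+1$ there is $\rho_p:H_p\longrightarrow\eta_p+1$ such that $\rho_p(u\cat\alpha)<\rho_p(u)$ whenever $u\cat\alpha\in H_p$.

\medskip
Let $u\in H_0$. If $|u|\leq r$, put $\rho_0(u)=\delta+(r-|u|)$. Otherwise $\chi$ has a constant value $i$ on $u$, and we let $\rho_0(u)$ be the value of $F_i$ at the last $r$ terms of $u$. By the definition of $\chi$, this works.

Now suppose that $p\leq r$ and that $\rho_p$ is given. Let $u\in H_{p+1}$ have length at least $r$, and let $u^-$ be $u$ with its last $r$ terms deleted. If $w$ is a subsequence of $u^-$ of length $p+1$, then $w$ can be continued to a subsequence of $u$ of length $r+1$. All such continuations have the same colour, which we call $\chi'(w)$. This value does not change when $u$ is extended within $H_{p+1}$.

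If $\nu\cat y$ is a subsequence of $u^-$, the \emph{type of $y$ over $\nu$} is the function $w\mapsto\chi'(w\cat y)$ on the subsequences $w$ of $\nu$ of length $p$. The number of possible types over $\nu$ is
\[
N(\nu)=s^{\binom{|\nu|}{p}}.
\]
We build a finite tree $E(u)$ of subsequences of $u^-$. Start with the empty sequence and insert the terms of $u^-$ in order. To insert $y$, begin at the root. If the current node $\nu$ has a child $\nu\cat z$ such that $z$ and $y$ have the same type over $\nu$, move to that child and repeat. Otherwise add the new node $\nu\cat y$ and stop. Distinct children of $\nu$ have distinct types, so $\nu$ has at most $N(\nu)$ children. If $u\cat\alpha\in H_{p+1}$, then $E(u\cat\alpha)$ is obtained from $E(u)$ by one insertion.

Every node $\nu$ of $E(u)$ belongs to $H_p$. To see this, consider a subsequence of $\nu$ of length $r+1$ beginning with $w\cat y$, where $|w|=p$. Let $\nu_0$ be the shortest initial segment of $\nu$ containing $w$, and let $z$ be the next term of $\nu$. Either $y=z$, or the insertion of $y$ passed from $\nu_0$ to $\nu_0\cat z$. In both cases $y$ and $z$ have the same type over $\nu_0$. So the colour of the subsequence is $\chi'(w\cat y)=\chi'(w\cat z)$, which depends only on $w$.

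Form the finite multiset that contains, for each node $\nu$ of $E(u)$,
\[
N(\nu)-(\textrm{the number of children of }\nu)
\]
copies of $\rho_p(\nu)$. List it as $\xi_1\geq\cdots\geq\xi_m$ and let $o(u)=\omega^{\xi_1}+\cdots+\omega^{\xi_m}$. Adding a node $\nu\cat y$ replaces one copy of $\rho_p(\nu)$ by finitely many copies of the smaller ordinal $\rho_p(\nu\cat y)$. Therefore $o(u\cat\alpha)<o(u)$. If $|u|=r$ then $E(u)$ consists of the root alone, and $o(u)\leq\omega^{\eta_p}\cdot s$. So the claim holds for $p+1$ with
\[
\rho_{p+1}(u)=\begin{cases}\omega^{\eta_p}\cdot s+(r-|u|)&\textrm{if }|u|<r,\\ o(u)&\textrm{otherwise.}\end{cases}
\]

By induction on $\alpha$, $\rho_{r+1}(u)\geq\alpha$ for every sequence $u$ ending in $\alpha$. Taking $\alpha=\eta_{r+1}$ gives $\rho_{r+1}(\emptyset)>\rho_{r+1}(\langle\alpha\rangle)\geq\eta_{r+1}$, a contradiction.

All ordinals used are at most $\gamma$, and all other objects lie in a fixed finite iterate of the powerset of $\gamma$. So only $\Delta_0$-separation is needed.
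\end{proof}

\begin{theorem}\label{Th:threshold}
Let $\cM\models\mathrm{ZFC}$ be countable and recursively saturated, and let $\delta\geq\omega$ and $\beta$ be ordinals of $\cM$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cM$ has an automorphism that fixes $\delta$ and $\beta$, moves no ordinal below $\delta$ down, and moves some ordinal below $\beta$ down;
\item[(ii)] $\cM\models e_k(\delta)<\beta$ for every standard $k$.
\end{itemize}
The implication from (i) to (ii) holds for every model of $\mathrm{ZFC}$.
\end{theorem}

\begin{proof}
An automorphism as in (i) fixes each $e_k(\delta)$ and moves no ordinal below $e_0(\delta)$ down. By Lemma \ref{Th:exp} and induction on $k$, it moves no ordinal below $e_k(\delta)$ down. This gives (ii).

Assume (ii). We apply Lemma \ref{Th:shift} to the complete theory $U$ of $\langle\cM,\delta,\beta\rangle$, with $\theta(x,y)$ the formula $y\in x\in\beta$ and with $\psi=\psi_\delta$. Let $r$, $\Delta$, $\Phi$ and $\Lambda$ be given. By reflection there is a limit ordinal $\lambda>\beta$ of $\cM$ such that $\langle V_\lambda,\in,\delta,\beta\rangle^{\cM}$ satisfies $\Delta\cap U$. Skolemise this structure using a well-ordering of $V_\lambda$ in $\cM$. The test functions are then sets of $\cM$. Lemma \ref{Th:partition}, applied in $\cM$, provides the required $a_0>\cdots>a_r$ below $e_{r+2}(\delta)<\beta$. So $U$ has a model with an automorphism as in (i). By resplendence, $\langle\cM,\delta,\beta\rangle$ has one too.
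\end{proof}

Taking $\delta=\omega$ gives the optimal answer to Holmes's question.

\begin{corollary}
Every consistent extension of $\mathrm{ZFC}$ has a model with an automorphism that moves no natural number down but moves an ordinal below $\varepsilon_0$ down. No model of $\mathrm{ZFC}$ has such an automorphism if $\varepsilon_0$ is replaced by $e_k(\omega)$ for a standard $k$. \qed
\end{corollary}

For $\Ax$ we use the following classical fact about shift graphs in place of Lemma \ref{Th:partition}.

\begin{lemma}[Erd\H{o}s--Hajnal \cite{eh68}]\label{Th:EH}
Let $r\geq1$. The following is provable in $\Mac$. If $\gamma=\kappa_{r-1}$ exists and $F$ maps the decreasing $r$-tuples from $\gamma$ into $\omega$, then $F(\bar a)=F(\bar a^+)$ for some $\gamma>a_0>\cdots>a_r$.
\end{lemma}

\begin{proof}
Call a function $F$ on decreasing $p$-tuples \emph{proper} if $F(a_0,\ldots,a_{p-1})\neq F(a_1,\ldots,a_p)$ whenever $a_0>\cdots>a_p$. If $F$ is proper and $p>1$, let
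\[
F'(a_0,\ldots,a_{p-2})=\{F(a_0,\ldots,a_{p-2},b)\mid b<a_{p-2}\}.
\]
Then $F'$ is proper, because $F(a_0,\ldots,a_{p-1})$ belongs to $F'(a_0,\ldots,a_{p-2})$ and not to $F'(a_1,\ldots,a_{p-1})$. Starting from a counterexample to the lemma, $r-1$ such steps give an injection of $\gamma$ into $R_{r-1}$, which is impossible.
\end{proof}

\begin{theorem}\label{Th:autEps}
Let $\sigma$ be a sentence of higher-order arithmetic that is consistent with $\rS_\leq$. Then there are $\cN\models\Mac+\sigma$, an automorphism $j$ of $\cN$ that moves no natural number down, and an ordinal $c$ of $\cN$ such that $R_c$ exists and $j(c)<c$. If $\sigma$ is consistent with $\rS_=$, then $j$ can be taken to fix every natural number.
\end{theorem}

\begin{proof}
Let $\cM\models\rS_\leq+\sigma$. We apply Lemma \ref{Th:shift} to $U=\Mac+\sigma$ and $\psi=\psi_\omega$, where $\theta(x,y)$ says that $x$ is an ordinal, $y\in x$ and $R_x$ exists. Given $r$, work in $\cM$ and let $\gamma=e_{r+2}(\omega)$. By Lemma \ref{Th:limit}, $R_\gamma$ satisfies $U$, and for each $\alpha<\gamma$ it contains $\alpha$ and satisfies `$R_\alpha$ exists'. Skolemise $R_\gamma$ using a well-ordering in $\cM$. The test functions are sets of $\cM$, and Lemma \ref{Th:partition} provides $a_0,\ldots,a_r$.

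If $\cM\models\rS_=+\sigma$, let $\psi$ be $x\in\omega\Rightarrow x=y$ and let $\gamma=\kappa_{r-1}$. Code the test functions by a single function into $\omega$, and use Lemma \ref{Th:EH}.
\end{proof}

\section{NFU}\label{Sec:NFU}

We axiomatise $\NFU$ as in \cite{mck15}: extensionality for sets, stratified comprehension, a type-level ordered pair (which yields Infinity) and $\mathrm{AC}$. A general reference is \cite{hol98}. This section recalls the two standard translations between $\NFU$ and well-founded set theory, and proves the properties of them that we need.

The first translation is due to Hinnion \cite{hin75} and does not use $\mathrm{AC}$. If $z$ is a node of a well-founded extensional relation $Q$, then $\mathrm{seg}_Q(z)$ is the restriction of $Q$ to $z$ and the nodes hereditarily below it. A BFEXT is a well-founded extensional relation that equals the segment of one of its nodes, called its top. We allow the BFEXT with a single node. The isomorphism classes $[Q]$ of BFEXTs form a set $\mathrm{BF}$. We put $X\mathrel{\epsilon}[Q]$ if $X=[\mathrm{seg}_Q(z)]$ for some immediate predecessor $z$ of the top of $Q$. The class $T([Q])$ is obtained by replacing each node of $Q$ by its singleton. We write $\cB=\langle\mathrm{BF},\epsilon\rangle$.

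\begin{theorem}[Hinnion \cite{hin75}; see {\cite[\S 2]{mck17}} and {\cite[\S 5]{mck15}}]\label{Th:Hinnion}
$\NFU\noAC$ proves that $\cB$ is well-founded and extensional, and that $[\mathrm{seg}_\epsilon(X)]=T^2(X)$ for all $X\in\mathrm{BF}$. $\NFU$ proves that $\cB$ satisfies $\mathrm{ZFC}$ without powerset, including $\mathrm{AC}$. \qed
\end{theorem}

From now on $\tau$ denotes the restriction of $T^2$ to $\mathrm{BF}$.

\begin{lemma}\label{Th:B}
In any model of $\NFU\noAC$:
\begin{itemize}
\item[(i)] $\cB$ satisfies $\mathrm{B}_0$ and full separation;
\item[(ii)] the natural numbers of $\cB$ are isomorphic to $\mathbb{N}$ by a map that commutes with $T$;
\item[(iii)] $\tau$ is an isomorphism from $\cB$ onto the members of some $h\in\cB$, and $\cB\models$ `$h$ is supertransitive'. In particular $\tau$ preserves $\Delta_0^{\cP}$-formulae.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be well-founded and extensional and let $Z$ be a set of its nodes. Restrict $Q$ to the nodes in or hereditarily below $Z$, and add a new top whose immediate predecessors are the members of $Z$. (The ordered pair lets us pass to a copy of $Q$ that leaves room for a new node.) By well-foundedness, no remaining old node has the same predecessors as the top. So the result is a BFEXT $Q_Z$, and the $\epsilon$-members of $[Q_Z]$ are the classes $[\mathrm{seg}_Q(z)]$ for $z\in Z$.

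Formulae relativised to $\cB$ are stratified, so this construction gives empty set, separation and union. It gives pairing after two BFEXTs have been amalgamated, by identifying each node of the second with the node of the first, if any, that has an isomorphic segment. Applied to the order on $\mathbb{N}$ it gives $\omega$. Together with Theorem \ref{Th:Hinnion}, this proves (i). The map in (ii) sends $n$ to the class of strict linear orders with $n+1$ points.

The operation $T$ is injective, and the $\epsilon$-members of $T([Q])$ are exactly the images under $T$ of the $\epsilon$-members of $[Q]$. If $\cB\models Y\subseteq T([Q])$, then $Y=T([Q_Z])$, where $Z$ is the set of immediate predecessors $z$ of the top with $T([\mathrm{seg}_Q(z)])\mathrel{\epsilon}Y$. So $T$, and hence $\tau$, is an isomorphism onto a supertransitive class. Finally let $h=[Q_Z]$, where $Q$ is $\epsilon$ and $Z=\mathrm{BF}$. By Theorem \ref{Th:Hinnion}, the $\epsilon$-members of $h$ are the values of $\tau$.
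\end{proof}

All our lower bounds rest on the following form of Hinnion's argument.

\begin{lemma}\label{Th:least}
Let $W$ be a well-ordering in $\cB$ with $\tau(W)=W$. If $a$ is the least point of $W$ such that $R^W_a$ does not exist in $\cB$, then $\tau(a)<_W a$.
\end{lemma}

\begin{proof}
Since $h$ is transitive, every $b<_W\tau(a)$ is $\tau(b')$ for some $b'<_W a$. Being a hierarchy is a $\Delta_0^{\cP}$ property, and $\tau(\omega)=\omega$. So $\tau$ sends the hierarchy up to $b'$ to a hierarchy up to $b$ that belongs to $h$. By separation on $h$, the union $g$ of these hierarchies is a set of $\cB$, and so is
\[
x=\{y\in h\mid y\in\omega\lor(\exists b<_W\tau(a))\ y\subseteq g(b)\}.
\]
As $h$ is supertransitive, the restriction $y\in h$ is redundant. Thus $g\cup\{\langle\tau(a),x\rangle\}$ is a hierarchy up to $\tau(a)$, and $R^W_b$ exists for all $b\leq_W\tau(a)$.
\end{proof}

Standard numbers are fixed by $\tau$. So the case $W=\omega$ shows that every $R_k$ exists in $\cB$. Moreover $\tau(R_k)=R_k$, and $\tau$ restricts to an automorphism of $\langle R_k,\in\rangle$. \emph{In $\NFU\noAC$ we read sentences of higher-order arithmetic in $\cB$.} By Lemma \ref{Th:B}(ii), this agrees with the usual reading of first-order arithmetic.

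The second translation produces models of $\NFU$.

\begin{theorem}[Jensen \cite{jen69}, Boffa \cite{bof88}; see {\cite[\S 5]{mck15}}]\label{Th:Boffa}
Let $j$ be an automorphism of $\cN\models\Mac$, and let $c$ be an ordinal of $\cN$ such that $R_c$ exists and $c<j(c)$. Let $\pi\in\cN$ be an injection from $R_c\times R_c$ into $R_c$. Define a structure $\cA$ on the members of $R_c$ as follows: $y$ is a set if $\cN\models j(y)\subseteq R_c$; in that case the members of $y$ are the $\cN$-members of $j(y)$, and otherwise $y$ has no members; the ordered pair is $\pi$. Then $\cA\models\NFU$. \qed
\end{theorem}

\begin{lemma}\label{Th:transfer}
In Theorem \ref{Th:Boffa}, the natural numbers of $\cA$ can be identified with those of $\cN$ so that $T$ becomes $j^{-1}$. Moreover, $\cA$ and $\cN$ satisfy the same sentences of higher-order arithmetic.
\end{lemma}

\begin{proof}
Since $\cP(R_c)\subseteq j(R_c)$, the extensions of the sets of $\cA$ are exactly the subsets of $R_c$ in $\cN$. Via $\pi$, the same holds for relations and functions. So the two structures agree about finiteness, equipollence, well-foundedness and isomorphism. Identify the cardinal of a finite set $y$ of $\cA$ with the size $n$ of $j(y)$ in $\cN$. The singleton of $x$ in $\cA$ is $\{j^{-1}(x)\}$. So the set of singletons of members of $y$ has extension $\{\{z\}\mid z\in y\}$, computed in $\cN$, and this has size $j^{-1}(n)$.

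As $j$ moves $c$, we have $R_{k+1}\subseteq R_c$ for every $k$. Send each $x\in R_{k+1}^{\cN}$ to the class, in $\cA$, of the membership relation $Q$ of $\cN$ on the transitive closure of $\{x\}$. This is an isomorphism onto a transitive part of $\cB^{\cA}$. That part is supertransitive, since each subset of $[Q]$ has the form $[Q_Z]$, where $Z$ corresponds to a subset of $x$ in $\cN$. Hence the map sends $\omega,R_1,\ldots,R_k$ to their counterparts in $\cB^{\cA}$, and the two versions of $\langle R_k,\in\rangle$ are isomorphic.
\end{proof}

\section{The strength of $\NFU+\Ax_\geq$}\label{Sec:GEQ}

Under $\Ax_\geq$ the fixed points of $T$ form an initial segment of $\mathbb{N}$; this is the starting point of \cite{mck17}. We use a Henkin construction to build a model of set theory whose natural numbers lie in this segment. Full induction then comes from the argument by which Enayat \cite{ena06} shows that an initial segment of fixed points is a strong cut.

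\begin{theorem}\label{Th:lowerGEQ}
In every model of $\NFU\noAC+\Ax_\geq$ one can define, with parameters, a model of $\rS_\geq\noAC$ that satisfies the same sentences of higher-order arithmetic. It satisfies $\mathrm{AC}$ if the original model does.
\end{theorem}

\begin{proof}
If $R_\omega$ exists in $\cB$, it is the required model by Lemma \ref{Th:limit}. Otherwise Lemma \ref{Th:least}, applied to $\omega+1$, gives a natural number $m$ of $\cB$ such that $\tau(m)<m$ and $R_n$ exists for all $n<m$. Let
\[
I=\{n\in\omega^{\cB}\mid\tau(n)=n\}.
\]
Since $\tau$ is an automorphism of the arithmetic of $\cB$, the class $I$ is closed under successor and under the coding of tuples of standard length. If $n'<n\in I$, then $\tau(n')\leq n'$ and $\tau(n-n')\leq n-n'$ by $\Ax_\geq$. The left sides add up to $n$, so $n'\in I$. Thus $I$ is an initial segment lying below $m$. Put $d=m-11$. Then $d$ lies above $I$ and $R_{d+10}$ exists.

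\medskip\noindent\emph{The construction.}
Work in $\cB$. Code tuples $\langle\phi,n,i_1,\ldots,i_l\rangle$, where $\phi(y,x_1,\ldots,x_l)$ is an $\cL$-formula and the other entries are natural numbers, by natural numbers larger than all of $n,i_1,\ldots,i_l$. We define non-empty sets $C_i$ of sequences of length $i$, for $i\leq d$, starting from $C_0=\{\emptyset\}$.

If $i$ codes $\langle\phi,n,i_1,\ldots,i_l\rangle$, let $D_i$ be the set of sequences $u\cat b$ such that
\[
u\in C_i,\qquad b,u_{i_1},\ldots,u_{i_l}\in R_n,\qquad \langle R_n,\in\rangle\models\phi(b,u_{i_1},\ldots,u_{i_l}).
\]
If this set is empty, or $i$ is not a code, let $D_i=\{u\cat0\mid u\in C_i\}$ instead. If some member of $D_i$ ends in a natural number, let $\mu(i)$ be the least such number, and let $C_{i+1}$ consist of the members of $D_i$ ending in $\mu(i)$. Otherwise let $C_{i+1}=D_i$. This recursion takes place inside $R_{d+10}$.

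Choose $\langle a_i\mid i<d\rangle\in C_d$. Its initial segment of length $i$ belongs to $C_i$, and $a_i\in R_i$. Let $\cM$ be the substructure of $\cB$ with domain
\[
M=\{a_i\mid i\in I\}.
\]

\noindent\emph{The natural numbers in $M$ belong to $I$.}
Suppose that $i\in I$ and $a_i\in\omega$. Then $a_i=\mu(i)$. The first $i+1$ steps of the recursion take place inside $R_{i+10}$ and do not refer to $d$. So $\mu(i)$ is defined by a $\Delta_0$-formula from $i$ and $R_{i+10}$. Both parameters are fixed by $\tau$, and hence so is $\mu(i)$.

\medskip\noindent\emph{$\cM$ satisfies $\Mac\noAC$.}
Let $n,i_1,\ldots,i_k\in I$ with $a_{i_1},\ldots,a_{i_k}\in R_n$. Let $\phi$ be a standard formula such that $R_n\models\exists y\,\phi(y,a_{i_1},\ldots,a_{i_k})$. The code $i$ of $\langle\phi,n,i_1,\ldots,i_k\rangle$ belongs to $I$, and the first set considered at stage $i$ is non-empty. So $a_i$ is a witness. By the Tarski--Vaught test,
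\begin{equation}\label{Eq:elem}
\langle M\cap R_n,\in\rangle\prec\langle R_n,\in\rangle\textrm{ for all }n\in I.
\end{equation}
The sets $R_n$ for $n\in I$ are transitive and cover $M$, so $\cM$ is a $\Delta_0$-elementary substructure of $\cB$. This gives extensionality and foundation. For parameters in $M\cap R_n$, each remaining axiom of $\Mac\noAC$ has a witness in the supertransitive set $R_{n+4}$, and so does $\mathrm{AC}$ if it holds in $\cB$. By (\ref{Eq:elem}) there is such a witness in $M$, and by $\Delta_0$-elementarity it is a witness in the sense of $\cM$. In particular $\cM$ computes $\omega$ and powersets as $\cB$ does. So (\ref{Eq:elem}) for standard $n$ shows that $\cM$ and $\cB$ agree on higher-order arithmetic.

\medskip\noindent\emph{$\cM$ satisfies $\Ind$.}
Call a relation on $I$ a \emph{trace} if it is the restriction to $I$ of a relation on $\omega$ that is a set of $\cB$. Traces are closed under Boolean operations and under adding, permuting and fixing variables. We claim that they are closed under quantification over $I$.

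Given $X\subseteq\omega^{k+1}$ in $\cB$, let $f\in\cB$ be the partial function sending $\bar x$ to the least $y$ with $(\bar x,y)\in X$. For $\bar x\in I^k$ in the domain of $f$, we have $\tau(f(\bar x))=(\tau(f))(\bar x)$. Since $I$ is an initial segment, it follows that for all $\bar x\in I^k$,
\[
(\exists y\in I)\ (\bar x,y)\in X\iff f(\bar x)\textrm{ is defined and lies in }I\iff\bar x\in\mathrm{dom}(f\cap\tau(f)).
\]
As $\mathrm{dom}(f\cap\tau(f))$ is a set of $\cB$, the claim follows.

The relations $a_i\in a_{i'}$, $a_i=a_{i'}$ and $n=a_i$ on $I$ are traces. By induction on formulae, every relation of the form $\cM\models\phi(a_{i_1},\ldots,a_{i_k})$ is a trace. The natural numbers of $\cM$ lie in $I$, so every class of them that is definable with parameters in $\cM$ is a trace. A non-empty unary trace has a least element, because $I$ is an initial segment. Therefore $\cM\models\Ind$.
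\end{proof}

\begin{theorem}\label{Th:GEQ}
$\NFU+\Ax_\geq$ and $\rS_\geq$ prove the same sentences of higher-order arithmetic.
\end{theorem}

\begin{proof}
Let $\sigma$ be such a sentence. If $\sigma$ is consistent with $\NFU+\Ax_\geq$, then it is consistent with $\rS_\geq$ by Theorem \ref{Th:lowerGEQ}. Conversely, suppose that $\rS_\geq+\sigma$ is consistent, and take $\cN$, $j$ and $c$ from Theorem \ref{Th:autInd} for this theory. By $\Ind$, $R_c$ exists in $\cN$. Theorem \ref{Th:Boffa} and Lemma \ref{Th:transfer} give a model of $\NFU+\sigma$ in which $T(n)=j^{-1}(n)\leq n$ for all $n\in\mathbb{N}$.
\end{proof}

\section{The strength of $\NFU+\Ax_\leq$}\label{Sec:LEQ}

We now combine Lemma \ref{Th:least} with the results of Section \ref{Sec:Eps}. We treat $\Ax$ at the same time.

\begin{theorem}\label{Th:lowerLEQ}
In every model of $\NFU\noAC+\Ax_\leq$, each finite subset of $\rS_\leq\noAC$ holds in a supertransitive set of $\cB$ that satisfies $\Mac\noAC$. This set satisfies $\mathrm{AC}$ if the original model does. The same is true for $\Ax$ and $\rS_=\noAC$.
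\end{theorem}

\begin{proof}
Assume $\Ax_\leq$, so that $\tau$ moves no natural number of $\cB$ down. In $\cB$ let $W_0=\omega+1$ and $W_{k+1}=\omega^{W_k}$. Each $W_k$ is a definable element of some $R_{k'}$ with $k'$ standard, and so is fixed by $\tau$. The usual proofs, carried out in these finite levels, show that $W_k$ is a well-ordering and is isomorphic to a proper initial segment of $W_{k+1}$.

By Lemma \ref{Th:exp} and induction on $k$ in the metatheory, $\tau$ moves no point of $W_k$ down. By Lemma \ref{Th:least} and full separation in $\cB$, $R^{W_k}_a$ exists for every point $a$ of $W_k$. Given $k$, let $W=W_{k+2}$ and let $a$ be the limit point of $W$ whose predecessors are isomorphic to $W_{k+1}$. By Lemma \ref{Th:limit}, $R^W_a$ satisfies $\Mac\noAC$ and `$R_{e_i(\omega)}$ exists' for all $i\leq k$. It satisfies $\mathrm{AC}$ if $\cB$ does.

Now assume $\Ax$. Then $\tau$ fixes every member of $R_0$. If $\tau$ fixes every member of $R_k$, then by extensionality it fixes every subset of $R_k$. So $\tau$ fixes every $R_k$ pointwise. Given $k$, let $W$ be the natural ordering of the isomorphism classes of well-orderings of subsets of $R_k$, followed by a copy of $\omega+1$. We may take $W\in R_{k'}$ for a standard $k'$, so that $W$ and all its points are fixed. By Lemma \ref{Th:least}, $R^W_a$ exists for the last point $a$ of $W$. By Lemma \ref{Th:limit}, it satisfies $\Mac\noAC$ and `$R_{\kappa_i}$ exists' for all $i\leq k$, and it satisfies $\mathrm{AC}$ if $\cB$ does.
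\end{proof}

\begin{theorem}\label{Th:LEQ}
$\NFU+\Ax_\leq$ and $\rS_\leq$ prove the same sentences of higher-order arithmetic. So do $\NFU+\Ax$ and $\rS_=$.
\end{theorem}

\begin{proof}
If $\rS_\leq$ proves such a sentence $\sigma$, then a finite subset of $\rS_\leq$ does. So $\NFU+\Ax_\leq$ proves $\sigma$, by Theorem \ref{Th:lowerLEQ} and absoluteness. If $\rS_\leq$ does not prove $\sigma$, apply Theorem \ref{Th:autEps} to $\neg\sigma$ to obtain $\cN$, $j$ and $c$. Then $c<j^{-1}(c)$. Theorem \ref{Th:Boffa} and Lemma \ref{Th:transfer}, applied to $j^{-1}$, give a model of $\NFU+\neg\sigma$ in which $T(n)=j(n)\geq n$ for all $n\in\mathbb{N}$. The argument for $\rS_=$ is the same, with $j(n)=n$.
\end{proof}

\section{Equiconsistency and the Axiom of Choice}\label{Sec:Choice}

Theorems \ref{Th:lowerGEQ} and \ref{Th:lowerLEQ} were proved without $\mathrm{AC}$. To restore it on the well-founded side we use G\"odel's constructible universe, as developed for weak set theories by Mathias.

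\begin{theorem}[Mathias \cite{mat01}]\label{Th:Mathias}
In $\Mac\noAC$ the constructible hierarchy can be built along any well-ordering. These hierarchies combine to give an interpretation $L$ of $\Mac+\mathrm{KP}+V=L$ whose ordinals are the order types of well-orderings. In $L$ the usual consequences of condensation hold: $\cP(L_\kappa)\subseteq L_{\kappa^+}$ for every infinite cardinal $\kappa$, and $\mathrm{GCH}$. \qed
\end{theorem}

\begin{lemma}\label{Th:L}
If $\rS$ is one of $\rS_\geq$, $\rS_\leq$ and $\rS_=$, then $L$ interprets $\rS$ in $\rS\noAC$. Hence $\rS$ and $\rS\noAC$ have the same first-order arithmetical consequences.
\end{lemma}

\begin{proof}
The interpretation preserves the natural numbers up to isomorphism. So it preserves first-order arithmetic, and each instance of $\Ind$ in $L$ follows from an instance of $\Ind$.

Work in $\Mac\noAC$, and suppose that $\lambda$ is a limit ordinal and $R_\lambda$ exists. Let $\aleph(x)$ be the Hartogs number of $x$, regarded as an order type. The isomorphism classes of well-orderings of subsets of $R_\alpha$ belong to $R_{\alpha+4}$. Therefore $\aleph(R_\alpha)<\aleph(R_{\alpha+4})$, and the infinite cardinals below $\aleph(R_\lambda)$ have order type at least $\lambda$. They remain cardinals in $L$, so $\aleph_\lambda$ exists in $L$. By Theorem \ref{Th:Mathias}, the recursion defining the hierarchy in $L$ satisfies $R_\alpha\subseteq L_{\aleph_\alpha}$ for $\alpha\leq\lambda$. It is thus bounded by a set, and $R_\lambda$ exists in $L$.

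This proves the lemma for $\rS_\leq$, since $e_k(\omega)$ is absolute. It proves it for $\rS_=$ because $\kappa_k^L=\aleph_{k+1}^L\leq\kappa_{4k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
The conservation statements are Theorems \ref{Th:GEQ} and \ref{Th:LEQ}. Let $X$ be one of the three axioms of counting, let $\rS$ be the corresponding theory, and let $\sigma$ be a sentence of first-order arithmetic. Those theorems, Lemma \ref{Th:L}, and Theorems \ref{Th:lowerGEQ} and \ref{Th:lowerLEQ} give in turn
\[
\NFU+X\vdash\sigma\ \Longrightarrow\ \rS\vdash\sigma\ \Longrightarrow\ \rS\noAC\vdash\sigma\ \Longrightarrow\ \NFU\noAC+X\vdash\sigma.
\]
So all four theories have the same first-order arithmetical consequences. Taking $\sigma$ to be $0=1$ gives the equiconsistencies.

It remains to check the metatheory. Theorems \ref{Th:lowerGEQ} and \ref{Th:lowerLEQ} and Lemma \ref{Th:L} describe explicit interpretations of finite sets of axioms, and so give primitive recursive transformations of proofs. The same is true of Theorem \ref{Th:Boffa} and Lemma \ref{Th:transfer}. These interpret $\NFU+X+\sigma$ in the extension of $\Mac+\sigma$ by the finitely many axioms that describe $j$ and $c$.

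Theorems \ref{Th:autInd} and \ref{Th:autEps} derive the consistency of that extension from the consistency of $\rS+\sigma$, and their proofs can be carried out in $\mathrm{WKL}_0$. The completeness theorem provides countable models together with their elementary diagrams. The generic expansion of Lemma \ref{Th:generic}, the Skolemised structures and the Skolem hull have elementary diagrams recursive in these, and $j$ is recursive in the diagram of the hull. This assigns truth values to all instances of subformulae of the axioms, which suffices for consistency \cite[\S II.8]{sim09}. Finally, relative consistency statements are $\Pi^0_2$, and $\mathrm{WKL}_0$ is $\Pi^0_2$-conservative over $\mathrm{PRA}$ \cite[\S IX.3]{sim09}.
\end{proof}

We can now compare the two weak axioms of counting with familiar subsystems of $\mathrm{ZFC}$.

\begin{corollary}
\begin{itemize}
\item[(i)] $\mathrm{Z}\vdash\Con(\NFU+\Ax_\geq)$.
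\item[(ii)] $\Mac\noAC+$`$V_{\varepsilon_0}$ exists' proves $\Con(\NFU+\Ax_\leq)$. Hence so does $\mathrm{KP}^{\cP}$.
\item[(iii)] $\NFU+\Ax_\leq$ proves that $V_\alpha$ exists in $\cB$ for each standard $\alpha<\varepsilon_0$. If it is consistent, it does not prove that $V_{\varepsilon_0}$ exists in $\cB$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Work in $\mathrm{Z}$. By induction, $R_n$ exists for every $n\in\omega$. Consider the language with a sort for each $R_n$ and with symbols for membership and identity between any two sorts. Each sentence mentions only finitely many sorts, so by full separation the true sentences form a set $\Theta$. This is a complete consistent theory. Every formula in one variable of sort $R_0$ that is consistent with $\Theta$ is satisfied by some natural number. So, by the omitting types theorem, $\Theta$ has a countable model in which the sort $R_0$ is standard. Take the union of its sorts, glued along the identity relations. This satisfies $\Mac\noAC$, since $\Theta$ says that each $R_n$ is transitive, that $R_{n+1}$ contains all its subsets, and that the axioms with parameters in $R_n$ have witnesses in $R_{n+2}$. It is an $\omega$-model, so it satisfies $\Ind$. Now apply Lemma \ref{Th:L} and Theorem \ref{Th:main}.

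(ii) The set $V_{\varepsilon_0}$ is a model of $\rS_\leq\noAC$, so Lemma \ref{Th:L} and Theorem \ref{Th:main} apply again. In $\mathrm{KP}^{\cP}$, both $\varepsilon_0$ and $V_{\varepsilon_0}$ exist by $\Sigma_1^{\cP}$-recursion \cite{mat01}.

(iii) The first assertion follows from Theorem \ref{Th:lowerLEQ}. If $V_{\varepsilon_0}$ exists in $\cB$, then $\Con(\rS_\leq)$ holds. So the second assertion follows from Theorem \ref{Th:main} and G\"odel's second incompleteness theorem.
\end{proof}

Since $\mathrm{NF}$ extends $\NFU\noAC$ (see \cite{mck17}), the three theories on the right in Theorem \ref{Th:main} are also lower bounds for the corresponding extensions of $\mathrm{NF}$. Our upper bounds use urelements, and we do not know the answer to the following.

\begin{question}
Are $\mathrm{NF}+\Ax_\geq$ and $\mathrm{NF}+\Ax_\leq$ equiconsistent with $\rS_\geq$ and $\rS_\leq$ respectively?
\end{question}

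\begin{thebibliography}{99}

\bibitem{bs76} J. Barwise and J. Schlipf. An introduction to recursively saturated and resplendent models. \emph{J. Symbolic Logic} 41 (1976), 531--536.

\bibitem{bos14} S. Berardi, P. Oliva and S. Steila. Proving termination with transition invariants of height omega. arXiv:1407.4692, 2014.

\bibitem{bof88} M. Boffa. ZFJ and the consistency problem for NF. \emph{Jahrbuch der Kurt G\"odel Gesellschaft} (1988), 102--106.

\bibitem{ehr56} A. Ehrenfeucht and A. Mostowski. Models of axiomatic theories admitting automorphisms. \emph{Fund. Math.} 43 (1956), 50--68.

\bibitem{ena06} A. Enayat. From bounded arithmetic to second order arithmetic via automorphisms. In \emph{Logic in Tehran}, Lecture Notes in Logic 26, Association for Symbolic Logic, 2006.

\bibitem{eh68} P. Erd\H{o}s and A. Hajnal. On chromatic number of infinite graphs. In \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 83--98.

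\bibitem{for77} T. E. Forster. \emph{N.F.} Ph.D. thesis, University of Cambridge, 1977.

\bibitem{for06} T. E. Forster. Permutations and wellfoundedness: the true meaning of the bizarre arithmetic of Quine's NF. \emph{J. Symbolic Logic} 71 (2006), 227--240.

\bibitem{gen43} G. Gentzen. Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten Induktion in der reinen Zahlentheorie. \emph{Math. Ann.} 119 (1943), 140--161.

\bibitem{hin75} R. Hinnion. \emph{Sur la th\'eorie des ensembles de Quine.} Ph.D. thesis, Universit\'e Libre de Bruxelles, 1975.

\bibitem{hol98} M. R. Holmes. \emph{Elementary Set Theory with a Universal Set.} Cahiers du Centre de Logique 10, Academia, 1998.

\bibitem{hol01} M. R. Holmes. Strong axioms of infinity in NFU. \emph{J. Symbolic Logic} 66 (2001), 87--116.

\bibitem{jen69} R. B. Jensen. On the consistency of a slight (?) modification of Quine's New Foundations. \emph{Synthese} 19 (1969), 250--263.

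\bibitem{ks81} J. Ketonen and R. Solovay. Rapidly growing Ramsey functions. \emph{Ann. of Math.} 113 (1981), 267--314.

\bibitem{kor94} F. K\"orner. Cofinal indiscernibles and some applications to New Foundations. \emph{Math. Logic Quart.} 40 (1994), 347--356.

\bibitem{mat01} A. R. D. Mathias. The strength of Mac Lane set theory. \emph{Ann. Pure Appl. Logic} 110 (2001), 107--234.

\bibitem{mck15} Z. McKenzie. Automorphisms of models of set theory and extensions of NFU. \emph{Ann. Pure Appl. Logic} 166 (2015), 601--638. arXiv:1309.4631.

\bibitem{mck17} Z. McKenzie. On the strength of a weak variant of the Axiom of Counting. \emph{Math. Logic Quart.} 63 (2017), 94--103. arXiv:1601.04168.

\bibitem{ros53} J. B. Rosser. \emph{Logic for Mathematicians.} McGraw-Hill, 1953.

\bibitem{sim74} S. G. Simpson. Forcing and models of arithmetic. \emph{Proc. Amer. Math. Soc.} 43 (1974), 193--194.

\bibitem{sim09} S. G. Simpson. \emph{Subsystems of Second Order Arithmetic}, second edition. Cambridge University Press, 2009.

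\end{thebibliography}

\end{document}
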